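\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\sphere}{\mathrm{S}}
\newcommand{\udim}{\underline{\dim}\,}
\DeclareMathOperator{\Cpx}{Cpx}
\DeclareMathOperator{\CEG}{CEG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
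\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rank}{rank}

\title[Minimal evolutions: spheres and connectivity]
{Minimal evolutions for cluster categories:\\ Grothendieck spheres and connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\C$ be a Hom-finite $2$-Calabi--Yau category with a cluster tilting object, and let $c$ be the rank of its Grothendieck group.
We prove that the complex of all rigid objects of $\C$, reachable or not, is homotopy equivalent to the join of $\sphere^{c-1}$ with its weight zero part.
Hence it is a homotopy $(c-1)$-sphere or is $(c-1)$-connected.
It is a sphere whenever the cluster-tilted algebra is weakly symmetric. This extends the theorem of Fomin--Shapiro--Thurston on closed surfaces to the cluster categories of their higher Teichm\"uller spaces.
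We also show that every Jacobi-finite symmetric quiver with potential is $\tau$-tilting finite.
Finally, for quivers with a green-to-red sequence, the complex is connected whenever the exchange matrix is singular, which reduces the reachability problem to invertible exchange matrices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength\parindent{0pt}
\setlength{\parskip}{5pt}

\section{Introduction}

\subsection{Cluster complexes and reachability}\

The cluster complex $\Cpx(\C)$ of a $2$-Calabi--Yau category $\C$ records which indecomposable rigid objects can occur together in a cluster. Two basic questions about it are open in general: what is its homotopy type, and can every rigid object be reached from a given cluster by mutations? The closest earlier results are the following.
\begin{itemize}
\item For marked surfaces the complex is contractible or spherical \cite{Hat,FST}. A closed surface with $p\ge2$ punctures gives $\sphere^{p-1}$. Related complexes are studied in \cite{HL}.
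\item For Dynkin quivers it is a sphere, and for Euclidean quivers it is contractible \cite{QT1}, cf.\ \cite{YZ}.
\item All rigid objects are reachable for acyclic quivers \cite{BMRRT}, for weighted projective lines \cite{FuG}, and for surfaces other than once-punctured closed ones \cite{Yur}. The once-punctured torus is a genuine exception \cite{Pla}.
\item Reachability is expected for preprojective algebras of Dynkin type, cf.\ \cite{GLS}.
\end{itemize}
These theorems rest on a surface or on a hereditary category. Seeking a uniform method, Qiu and Tang introduced the $\mathrm{X}$-evolution flows \cite{QT1}, and proved in \cite{QT2} that their foliations are acyclic for cluster algebras with a green-to-red sequence. Acyclicity does not control the end of an infinite leaf, so it does not yet give a contraction. The aim of this paper is to obtain contractions with no assumption on the representation type.

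\subsection{Weights and minimal evolutions}\

We replace the flow by a linear program. Put
\[
V=K_0(\C)\otimes\RR,\qquad c=\dim V .
\]
For the cluster category of a quiver with potential, $c$ is the corank of the exchange matrix. The \emph{weight} of an object is its class in $V$. Weights extend linearly to a map $\wt\colon\Cpx(\C)\to V$, and we put
\[
\Cpx^0(\C)=\wt^{-1}(0).
\]
Given clusters $U$ and probabilities $b_U$, we minimize a convex version of
\[
X\longmapsto\sum_U b_U\dim\Ext^1(X,U)
\]
at fixed weight. A non-rigid object has a self-extension which lowers this quantity per unit weight. So every minimizer is rigid. As the $b_U$ vary, the minimizers move inside the cluster complex from any cluster to any other. We call this motion the \emph{minimal evolution}.

The model is surgery on arcs, as in \cite{Hat}, which keeps the endpoints and lowers intersection numbers. The dictionary is as follows.

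\begin{center}\small
\begin{tabular}{ll}
\hline
\textbf{Punctured surfaces} & \textbf{$2$-Calabi--Yau categories}\\
\hline
Signed number of ends at each puncture & Weight\\
Intersection number with a triangulation & $\dim\Ext^1(-,U)$\\
Smoothing a crossing & Taking an extension\\
Shortest curves have no crossings & Minimizers are rigid\\
\hline
\end{tabular}
\end{center}

Two ingredients are borrowed. The convex functions are Fei's tropical $F$-polynomials \cite{Fei}, combined as in Cao's $F$-invariant \cite{Cao}, which also underlies \cite{QT2}. The choice of self-extension uses a duality of Palu \cite[Lem.~3.3]{Pal}.

\subsection{Main results}\

Throughout, $\C$ is a Hom-finite, Krull--Schmidt, $2$-Calabi--Yau triangulated category over an algebraically closed field $\kk$ of characteristic $0$. It has a basic cluster tilting object $T=T_1\oplus\dots\oplus T_n$. Loops and $2$-cycles are allowed.

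\paragraph{\textbf{The join decomposition}}\

\begin{theorem}\label{thm:join}
There is a homotopy equivalence
\[
\Cpx(\C)\simeq\sphere^{c-1}*\Cpx^0(\C).
\]
In particular, exactly one of the following cases occurs.
\begin{enumerate}
\item No nonzero rigid object has weight $0$. Then $\wt\colon\Cpx(\C)\to V\smallsetminus0$ is a homotopy equivalence.
\item Some nonzero rigid object has weight $0$. Then $\Cpx(\C)$ is $(c-1)$-connected.
\end{enumerate}
\end{theorem}

\paragraph{\textbf{Spheres}}\

\begin{theorem}\label{thm:sphere}
Suppose that $T_i[2]\cong T_i$ for all $i$, that is, $\End(T)$ is weakly symmetric. Then
\[
\Cpx(\C)\simeq\sphere^{c-1},
\]
and the Cartan matrix of $\End(T)$ is positive semidefinite of rank $c$.
\end{theorem}

For the Fock--Goncharov quiver of $\mathrm{PGL}_m$ on a closed surface with $p$ punctures, this gives $\sphere^{p(m-1)-1}$ (Corollary~\ref{cor:teich}). The case $m=2$ is the sphere of \cite{FST}.

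\begin{theorem}\label{thm:finite}
If $c=n$, then $\Cpx(\C)$ is a finite triangulation of $\sphere^{n-1}$. In particular, every finite-dimensional Jacobian algebra of a symmetric quiver is $\tau$-tilting finite.
\end{theorem}

For contraction algebras of threefold flops, this finiteness was known from geometry \cite{Au}.

\paragraph{\textbf{Connectivity}}\

Let $\CEG(\C)$ be the graph of all clusters of $\C$ and their mutations.

\begin{theorem}\label{thm:conn}
Let $(Q,W)$ be a non-degenerate quiver with potential with $n\ge2$ vertices, exchange matrix $B$ and cluster category $\C$. Assume that $Q$ has a green-to-red sequence.
\begin{enumerate}
\item If $\det B=0$, for instance if $n$ is odd, then $\Cpx(\C)$ is connected.
\item If $\CEG(\C)$ is disconnected, then some full subquiver of an iterated mutation of $Q$ has at least four vertices, an exchange matrix with nonzero determinant, and a disconnected cluster complex.
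\item If $\rank B\le2$, then every rigid object of $\C$ is reachable.
\end{enumerate}
\end{theorem}

We do not settle the two opening questions in full. Theorem~\ref{thm:join} says nothing when $K_0(\C)$ is finite, and we do not determine $\Cpx^0(\C)$ in general. Also, $\Cpx(\C)$ is the categorical complex of \cite{QT1}. It equals the complex of the cluster algebra when all rigid objects are reachable, and we do not prove this for higher Teichm\"uller spaces.

\subsection{Organization of the paper}\

\begin{itemize}
\item Section~\ref{sec:pre} collects the results that we quote.
\item Section~\ref{sec:min} proves that minimizers are rigid.
\item Section~\ref{sec:join} proves Theorem~\ref{thm:join}.
\item Section~\ref{sec:app} deduces Theorems~\ref{thm:sphere}--\ref{thm:conn}.
\item Appendix~\ref{app:A3} works out type $A_3$.
\end{itemize}

\subsection{Notation list}\

\begin{center}\small
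\begin{tabular}{ll}
\hline
Notation & Meaning\\
\hline
$\ext(X,Z)$ & $\dim\Ext^1(X,Z)$, which is symmetric in $X$ and $Z$\\
$\ind X$ & The index of $X$ with respect to $T$\\
$\pi\colon\RR^n\to V$ & The linear map with $\pi(\ind X)=\wt X$\\
$\cone(\rho)$; $\St(\sigma)$ & The cone over a simplex; the cone over a closed star\\
$e_Z$ & The tropical Ext-function of $Z$\\
$D_\sigma$ & The zero set of $e_\sigma$\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries on cluster categories}\label{sec:pre}

\subsection{Clusters and indices}\

An object $X$ is \emph{rigid} if $\ext(X,X)=0$. A \emph{cluster} is the set of indecomposable summands of a cluster tilting object. We identify a finite set of indecomposables with their direct sum.

For every cluster $U$ and every object $X$ there is a triangle \cite{KR}
\begin{equation}\label{eq:pres}
U^-\xrightarrow{\,f\,}U^+\longrightarrow X\longrightarrow U^-[1],\qquad U^\pm\in\add U .
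\end{equation}
Hence the weights of the summands of $U$ span $V$. For $U=T$, the \emph{index}
\[
\ind X=[T^+]-[T^-]\in K_0(\add T)=\ZZ^n
\]
depends only on $X$. The linear map $\pi\colon\RR^n\to V$ sending the $i$th basis vector to $\wt T_i$ is surjective, and $\pi(\ind X)=\wt X$.

\begin{lemma}[{\cite[\S2]{DK}, \cite[Thms.~2.10, 4.1]{AIR}}]\label{lem:DK}
Rigid objects with the same index are isomorphic. The distinct indecomposable summands of a rigid object have linearly independent indices, and they belong to a common cluster.
\end{lemma}

\subsection{Cluster complex}\

\begin{definition}
The \emph{cluster complex} $\Cpx(\C)$ has the isomorphism classes of indecomposable rigid objects as vertices. A finite set of vertices is a simplex if its direct sum is rigid.
\end{definition}

For a simplex $\rho$, let $\cone(\rho)$ be the set of formal nonnegative real combinations of its vertices. For a possibly empty simplex $\sigma$, put
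\[
\St(\sigma)=\bigcup_{\rho\supset\sigma}\cone(\rho).
\]
Thus $\St(\varnothing)$ is the cone over $\Cpx(\C)$. These spaces have the weak topology, so a compact subset lies in finitely many cones.

The maps $\ind$ and $\wt=\pi\circ\ind$ extend linearly over each cone. The map
\[
\ind\colon\St(\varnothing)\to\RR^n
\]
is injective. Indeed, it is injective on rational points by Lemma~\ref{lem:DK}, and the images of the cones are rational and simplicial. Likewise, $\Cpx^0(\C)$ meets each simplex in a rational polytope. So it is nonempty if and only if some nonzero rigid object has weight $0$.

\subsection{Quivers with potential}\label{sec:QP}\

A Jacobi-finite quiver with potential $(Q,W)$ has a cluster category $\C(Q,W)=\operatorname{per}\Gamma/\operatorname{pvd}\Gamma$, where $\Gamma$ is the Ginzburg algebra. It satisfies our assumptions, and $\End(T)$ is the Jacobian algebra \cite{Am,KY}.

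Let $B=(b_{ij})$, where $b_{ij}=\#\{i\to j\}-\#\{j\to i\}$. The classes of the simple dg modules in $K_0(\operatorname{per}\Gamma)=\ZZ^n$ are, up to sign, the columns of $B$. Therefore $K_0(\C(Q,W))=\operatorname{coker}B$ and
\begin{equation}\label{eq:corank}
c=n-\rank B .
\end{equation}

For non-degenerate $W$ we also use the following.
\begin{itemize}
\item Mutation of clusters is compatible with mutation of $(Q,W)$ \cite{KY}.
\item The clusters containing $T_i$ correspond, compatibly with mutation, to the clusters of the quiver with potential obtained by deleting $i$ \cite[\S4]{IY}, \cite[Thm.~7.4]{Ke1}. This restriction is non-degenerate \cite{LF}.
\item If $Q$ has a green-to-red sequence, then $(Q,W)$ is Jacobi-finite and $T[1]$ is reachable from $T$, cf.\ \cite{Ke2}. Mutations and full subquivers of $Q$ have such sequences too \cite{Mul}.
\end{itemize}

\subsection{Two facts from topology}\

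\begin{lemma}[\cite{Sm}]\label{lem:viet}
A surjective piecewise linear map of compact polyhedra with contractible fibres is a homotopy equivalence.
\end{lemma}

\begin{lemma}[{\cite[Thm.~6]{McC}}]\label{lem:mcc}
Let $f\colon E\to E'$ be continuous. Suppose that $E'$ has an open cover, closed under nonempty finite intersections, such that $f^{-1}(O)\to O$ is a weak equivalence for each member $O$. Then $f$ is a weak equivalence.
\end{lemma}

\section{Minimal evolutions are rigid}\label{sec:min}

In this section we turn $\ext(-,Z)$ into a convex function of the index and study its minimizers at fixed weight.

\subsection{Tropical Ext-functions}\

Put $\Lambda=\End(T)$. The \emph{tropical $F$-polynomial} of a finite-dimensional $\Lambda$-module $M$ is
\[
F_M(\theta)=\max_{L\subset M}\langle\theta,\udim L\rangle,\qquad\theta\in\RR^n,
\]
where $L$ runs over the submodules of $M$. For $f\colon T^-\to T^+$ in $\add T$, let $h(f,M)$ be the dimension of the kernel of the induced map
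\[
\Hom_\Lambda(\Hom(T,T^+),M)\longrightarrow\Hom_\Lambda(\Hom(T,T^-),M).
\]
If $\theta=[T^+]-[T^-]$ and $L\subset M$, then $h(f,M)\ge h(f,L)\ge\langle\theta,\udim L\rangle$. So
\begin{equation}\label{eq:lower}
h(f,M)\ge F_M(\theta).
\end{equation}

\begin{theorem}[{\cite[Thm.~3.6]{Fei}}]\label{thm:Fei}
Let $M$ be a $\Lambda$-module and $\theta\in\ZZ^n$. For all sufficiently divisible $N\ge1$, a general morphism
\[
f\colon\bigoplus_iT_i^{\,N\max(-\theta_i,0)}\longrightarrow\bigoplus_iT_i^{\,N\max(\theta_i,0)}
\]
satisfies $h(f,M)=F_M(N\theta)$.
\end{theorem}

\begin{definition}
For $Z\in\C$, put $M=\Hom(T,Z)$ and $M'=\Hom(T,Z[1])$. The \emph{tropical Ext-function} of $Z$ is
\[
e_Z(\theta)=F_M(\theta)-\langle\theta,\udim M\rangle+F_{M'}(\theta).
\]
\end{definition}

This function is nonnegative and is the maximum of finitely many integral linear forms. In particular it is convex and positively homogeneous.

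\begin{lemma}\label{lem:e}\
\begin{enumerate}
\item For all objects $X,Z$ we have $e_Z(\ind X)\le\ext(X,Z)$.
\item Given $\theta\in\ZZ^n$ and finitely many objects $Z$, there is an object $X$ such that $\ind X$ is a positive multiple of $\theta$ and $e_Z(\ind X)=\ext(X,Z)$ for each of these $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangle \eqref{eq:pres} for $U=T$ gives an exact sequence
\begin{multline*}
\Hom(T^+,Z)\to\Hom(T^-,Z)\to\Hom(X,Z[1])\\
\to\Hom(T^+,Z[1])\to\Hom(T^-,Z[1]).
\end{multline*}
Therefore
\[
\ext(X,Z)=h(f,M)-\langle\ind X,\udim M\rangle+h(f,M').
\]
Now (1) follows from \eqref{eq:lower}. For (2), choose one $N$ that works in Theorem~\ref{thm:Fei} for all the modules $M,M'$ involved, and let $X$ be the cone of a general $f$.
\end{proof}

\subsection{Self-extensions}\

The next lemma is the analogue of smoothing a crossing.

\begin{lemma}\label{lem:smooth}
Let $U$ be a cluster and let $X$ be an object which is not rigid. Then there is an object $E$ such that
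\[
\wt E=2\wt X,\qquad \ext(E,U)<2\ext(X,U),\qquad \ext(E,Z)\le2\ext(X,Z)\quad\text{for all }Z.
\]
\end{lemma}

\begin{proof}
The $2$-Calabi--Yau pairing is perfect, so there are $\alpha,\beta\colon X\to X[1]$ with $\beta[1]\circ\alpha\ne0$.

Suppose that $\Hom(U,\alpha)=0=\Hom(U,\beta)$. By \eqref{eq:pres}, both $\alpha$ and $\beta$ then factor through $U^-[1]$. So $\beta[1]\circ\alpha$ factors through a morphism $U^-[1]\to U^-[2]$. This morphism vanishes because $U$ is rigid, which is a contradiction.

Hence there is a triangle
\[
X\longrightarrow E\longrightarrow X\xrightarrow{\ \delta\ }X[1]\qquad\text{with }\Hom(U,\delta)\ne0 .
\]
It gives $\wt E=2\wt X$, and for every $Z$ an exact sequence
\[
\Hom(Z,X)\xrightarrow{\Hom(Z,\delta)}\Ext^1(Z,X)\to\Ext^1(Z,E)\to\Ext^1(Z,X).
\]
Both inequalities follow.
\end{proof}

\subsection{Minimizers}\label{sec:minimizers}\

Call a simplex $\sigma$ \emph{null} if it is empty or is the support of a point of $\Cpx^0(\C)$. Put
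\[
D_\sigma=\{\theta\in\RR^n\mid e_\sigma(\theta)=0\}.
\]
This is a convex rational polyhedral cone, and $D_\varnothing=\RR^n$. By Lemma~\ref{lem:e}(1), it contains $\ind Y$ whenever $\ext(Y,\sigma)=0$.

\begin{lemma}\label{lem:onto}
If $\sigma$ is null, then $\pi(D_\sigma)=V$.
\end{lemma}

\begin{proof}
Choose a cluster $U\supset\sigma$. The convex cone $\pi(D_\sigma)$ contains the weights of the summands $U_i$ of $U$, and these span $V$. It remains to show that it contains their negatives.

Since $\sigma$ is null, the weights of its vertices satisfy a linear relation with all coefficients positive. So $-\wt S\in\pi(D_\sigma)$ for every $S\in\add\sigma$.

Let $U_i\to S$ be a left $\add\sigma$-approximation, with cone $Y$. Applying $\Hom(-,\sigma)$ shows that $\ext(Y,\sigma)=0$. Hence $-\wt U_i=\wt Y-\wt S$ lies in $\pi(D_\sigma)$.
\end{proof}

Fix a null simplex $\sigma$ and a finite nonempty set $\U$ of clusters. Let $\BB$ be the simplex of probability vectors $b=(b_U)_{U\in\U}$, and put
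\[
\nu_b=\sum_{U\in\U}b_U\,e_U .
\]
Choose a finite rational fan $\Sigma$ with support $D_\sigma$ such that every $e_U$ is linear on each cone of $\Sigma$.

\begin{definition}
A point $\theta\in D_\sigma$ is \emph{$b$-minimal} if it minimizes $\nu_b$ on $D_\sigma\cap\pi^{-1}(\pi\theta)$.

For $\gamma\in\Sigma$, let $\BB_\gamma$ be the set of $b\in\BB$ for which there is a linear form $\ell\in V^*$ with
\begin{equation}\label{eq:support}
\nu_b\ge\ell\circ\pi\ \text{ on }D_\sigma,\qquad\nu_b=\ell\circ\pi\ \text{ on }\gamma .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:LP}\
\begin{enumerate}
\item For $b\in\BB$ and $v\in V$, the $b$-minimal points $\theta$ with $\pi\theta=v$ form a nonempty convex set.
\item A point $\theta$ is $b$-minimal if and only if $\theta\in\gamma$ and $b\in\BB_\gamma$ for some $\gamma\in\Sigma$.
\item Each $\BB_\gamma$ is a polytope, possibly empty.
\end{enumerate}
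\end{lemma}

\begin{proof}
The function $\nu_b$ is nonnegative, convex and piecewise linear. It attains a minimum $\varphi(v)$ on the polyhedron $D_\sigma\cap\pi^{-1}(v)$, which is nonempty by Lemma~\ref{lem:onto}. This gives (1).

The function $\varphi$ is finite, convex and positively homogeneous on $V$. If $\theta$ is $b$-minimal, we can therefore choose a linear form $\ell\le\varphi$ with $\ell(\pi\theta)=\varphi(\pi\theta)$. Then $\nu_b-\ell\circ\pi$ is nonnegative on $D_\sigma$ and vanishes at $\theta$. Let $\gamma$ be the cone containing $\theta$ in its relative interior. The same function is linear on $\gamma$, so it vanishes on $\gamma$. Thus $b\in\BB_\gamma$. The converse in (2) is immediate from \eqref{eq:support}.

Finally, \eqref{eq:support} can be tested on finitely many generators of the cones of $\Sigma$. So it defines a polyhedron of pairs $(b,\ell)$, whose projection to $\BB$ is $\BB_\gamma$.
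\end{proof}

\begin{theorem}\label{thm:rigid}
If $\BB_\gamma\ne\varnothing$, then $\gamma\subset\ind(\cone(\rho))$ for some simplex $\rho\supset\sigma$.
\end{theorem}

\begin{proof}
Take $b$ and $\ell$ as in \eqref{eq:support}, and integral generators $\theta_1,\dots,\theta_r$ of $\gamma$. Apply Lemma~\ref{lem:e}(2) to each $\theta_j$, with $Z$ running over $\sigma$ and the members of $\U$. Let $X_j$ be the resulting object, and put $X=\bigoplus_jX_j$. Then $\ext(X,\sigma)=0$ and
\begin{equation}\label{eq:tight}
\sum_Ub_U\ext(X,U)=\sum_j\nu_b(\ind X_j)=\ell(\wt X).
\end{equation}

Suppose that $X$ is not rigid. Apply Lemma~\ref{lem:smooth} to a cluster in $\U$ whose coefficient in $b$ is positive. The resulting object $E$ has $\ext(E,\sigma)=0$, so $\ind E\in D_\sigma$. By \eqref{eq:support}, Lemma~\ref{lem:e}(1) and \eqref{eq:tight},
\begin{align*}
\ell(\wt E)\le\nu_b(\ind E)&\le\sum_Ub_U\ext(E,U)\\
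&<2\sum_Ub_U\ext(X,U)=2\ell(\wt X)=\ell(\wt E).
\end{align*}
This is absurd. So $X\oplus\sigma$ is rigid, and its indecomposable summands form the required simplex $\rho$.
\end{proof}

\begin{corollary}\label{cor:exist}
Every rational point of $V$ has a positive multiple which is the weight of a rigid object.
\end{corollary}

\begin{proof}
Take $\sigma=\varnothing$ and $\U=\{T\}$. By Lemma~\ref{lem:LP}, the given point lies in $\pi(\gamma)$ for some $\gamma$ with $\BB_\gamma\ne\varnothing$. As $\gamma$ is rational, the point has a rational preimage in $\gamma$. By Theorem~\ref{thm:rigid}, a positive multiple of this preimage is the index of a rigid object.
\end{proof}

\section{The join decomposition}\label{sec:join}

In this section we use the minimal evolution to contract the part of the complex lying over a convex set of weights. We then glue these parts together.

\subsection{Convex sets of weights}\

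\begin{proposition}\label{prop:contr}
Let $\sigma$ be a null simplex and let $O\subset V$ be nonempty, open and convex. Then
\[
\St(\sigma)_O:=\St(\sigma)\cap\wt^{-1}(O)
\]
is nonempty and weakly contractible.
\end{proposition}

\begin{proof}
Let $A\subset\St(\sigma)_O$ be compact. Choose a finite nonempty set $\U$ of clusters containing $\sigma$ whose cones cover $A$. Choose a nonempty polytope $P$ with $\wt(A)\subset P\subset O$. We use the notation of Section~\ref{sec:minimizers} for $\sigma$ and $\U$.

Let $\square\subset\RR^n$ be a cube centred at $0$, so large that $\ind(A)\subset\square$ and
\begin{equation}\label{eq:cube}
\pi(\gamma)\cap P\subset\pi(\gamma\cap\square)\qquad\text{for all }\gamma\in\Sigma .
\end{equation}
For \eqref{eq:cube}, it suffices that $\gamma\cap\square$ contains a preimage of each vertex of the polytope $\pi(\gamma)\cap P$.

Consider the space of minimizers
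\begin{align*}
\G&=\{(b,\theta)\in\BB\times\square\mid\theta\text{ is $b$-minimal},\ \pi\theta\in P\}\\
&=\bigcup_{\gamma\in\Sigma}\BB_\gamma\times\bigl(\gamma\cap\square\cap\pi^{-1}(P)\bigr).
\end{align*}
It is a compact polyhedron by Lemma~\ref{lem:LP}. The map
\[
\G\to\BB\times P,\qquad(b,\theta)\mapsto(b,\pi\theta),
\]
has nonempty convex fibres by Lemma~\ref{lem:LP} and \eqref{eq:cube}. By Lemma~\ref{lem:viet}, $\G$ is nonempty and contractible.

By Theorem~\ref{thm:rigid} and the injectivity of $\ind$, there is a well-defined map
\[
\operatorname{ev}\colon\G\to\St(\sigma)_O,\qquad(b,\theta)\mapsto\ind^{-1}(\theta).
\]
It is continuous, being linear on each of the finitely many polytopes that make up $\G$. In particular $\St(\sigma)_O$ is nonempty.

It remains to factor the inclusion of $A$ through $\G$ up to homotopy. Put
\begin{align*}
A'&=\Bigl\{\xi\in\bigcup_{U\in\U}\cone(U)\ \Bigm|\ \wt\xi\in P,\ \ind\xi\in\square\Bigr\},\\
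A''&=\{(b,\xi)\in\BB\times A'\mid\xi\in\cone(U)\text{ whenever }b_U>0\}.
\end{align*}
These are compact polyhedra, and $A\subset A'$. The fibres of the projection $A''\to A'$ are nonempty faces of $\BB$. So this projection is a homotopy equivalence.

If $\xi\in\cone(U)$, then $e_U$ and $e_\sigma$ vanish at $\ind\xi$, by Lemma~\ref{lem:e}(1) and convexity. So for $(b,\xi)\in A''$ we have $\ind\xi\in D_\sigma$ and $\nu_b(\ind\xi)=0$. Since $\nu_b\ge0$, the point $\ind\xi$ is $b$-minimal. Thus $(b,\xi)\mapsto(b,\ind\xi)$ maps $A''$ into $\G$, and its composite with $\operatorname{ev}$ is the projection
\[
A''\to A'\subset\St(\sigma)_O .
\]
Hence the inclusion of $A'$ is null-homotopic, and so is that of $A$.
\end{proof}

\subsection{Gluing}\

\begin{proof}[Proof of Theorem~\ref{thm:join}]
If $c=0$, then $\Cpx^0(\C)=\Cpx(\C)$ and there is nothing to prove. Assume $c\ge1$, and put
\[
Y=\St(\varnothing)\smallsetminus0,\qquad Y^0=Y\cap\wt^{-1}(0),\qquad V^\times=V\smallsetminus0 .
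\]
These spaces are homotopy equivalent to $\Cpx(\C)$, $\Cpx^0(\C)$ and $\sphere^{c-1}$ respectively.

For each nonempty null simplex $\sigma$, choose $\xi_\sigma\in Y^0$ with support $\sigma$. Let $Y_\sigma\subset Y$ be the open set of points whose support contains $\sigma$. The union $Y'$ of these sets is an open neighbourhood of $Y^0$. If $Y_\sigma$ meets $Y_{\sigma'}$, then their intersection is $Y_{\sigma\cup\sigma'}$. The simplex $\sigma\cup\sigma'$ is again null, because it is the support of $\xi_\sigma+\xi_{\sigma'}$.

Lemma~\ref{lem:mcc} now gives three weak equivalences.
\begin{enumerate}
\item[(i)] $\wt\colon Y\smallsetminus Y^0\to V^\times$. Cover $V^\times$ by its open convex subsets $O$. The preimage of $O$ is $\St(\varnothing)_O$, which is weakly contractible by Proposition~\ref{prop:contr}.

\item[(ii)] The inclusion $Y^0\to Y'$. Both $Y_\sigma$ and $Y_\sigma\cap Y^0$ contract linearly to $\xi_\sigma$.

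\item[(iii)] $(\mathrm{incl},\wt)\colon Y'\smallsetminus Y^0\to Y'\times V^\times$. Cover the target by the contractible sets $Y_\sigma\times O$. The preimage of such a set is $Y_\sigma\cap\wt^{-1}(O)$. Its inclusion into $\St(\sigma)_O$ is a homotopy equivalence, with inverse $\xi\mapsto\xi+\xi_\sigma$; indeed, the homotopy $\xi+t\xi_\sigma$ preserves weights and both sets. So the preimage is weakly contractible by Proposition~\ref{prop:contr}.
\end{enumerate}

The open sets $Y\smallsetminus Y^0$ and $Y'$ cover $Y$. So $Y$ is weakly equivalent to the homotopy pushout of
\[
Y\smallsetminus Y^0\longleftarrow Y'\smallsetminus Y^0\longrightarrow Y'.
\]
By (i) and (iii), this diagram maps by weak equivalences to
\[
V^\times\longleftarrow Y'\times V^\times\longrightarrow Y',
\]
where both arrows are projections. The homotopy pushout of the second diagram is the join $V^\times*Y'$. By (ii), it is weakly equivalent to $\sphere^{c-1}*\Cpx^0(\C)$. Whitehead's theorem gives the asserted homotopy equivalence.

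If $\Cpx^0(\C)$ is empty, then (i) gives case (1). Otherwise the join is the $c$-fold suspension of a nonempty complex, which is $(c-1)$-connected.
\end{proof}

\begin{corollary}\label{cor:comp}
If $c\ge2$, then $\Cpx(\C)$ is connected, and if $c\ge3$, it is simply connected. If $c=1$, then either $\Cpx(\C)$ is connected, or it has exactly two components, which are contractible and are exchanged by the shift.
\end{corollary}

\begin{proof}
This follows from Theorem~\ref{thm:join} and the identity $\wt X[1]=-\wt X$.
\end{proof}

\section{Spheres and connectivity}\label{sec:app}

\subsection{Weakly symmetric algebras}\

The module $\Hom(T,T_i[2])\cong D\Hom(T_i,T)$ is the $i$th indecomposable injective $\Lambda$-module. So $T_i[2]\cong T_i$ for all $i$ exactly when $\Lambda$ is weakly symmetric.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $X$ be rigid. Shifting \eqref{eq:pres} twice shows that $\ind X[2]=\ind X$. So $X[2]\cong X$ by Lemma~\ref{lem:DK}, and the functors $\Hom(X,-)$ and $\Hom(X,-[2])$ are isomorphic.

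The long exact sequence obtained by applying $\Hom(X,-)$ to a triangle is therefore $2$-periodic. Hence the Herbrand difference
\[
\chi_X(Z)=\dim\Hom(X,Z)-\dim\Hom(X,Z[1])
\]
is additive on triangles and defines a linear form on $V$. If $X\ne0$, then
\begin{equation}\label{eq:pos}
\chi_X(X)=\dim\End(X)>0,
\end{equation}
so $\wt X\ne0$. We are thus in case (1) of Theorem~\ref{thm:join}.

For rigid $X$ and $X'$, Calabi--Yau duality and periodicity give $\chi_X(X')=\chi_{X'}(X)$. So the Cartan matrix $(\chi_{T_i}(T_j))$ is symmetric. Each of its rows factors through $\pi$, so it is the pullback of a rational symmetric form $\chi$ on $V$. For rigid $X$ of index $\theta$ we have
\[
\chi(\wt X,\wt X)=\sum_j\theta_j\,\chi_{T_j}(X)=\sum_j\theta_j\,\chi_X(T_j)=\chi_X(X).
\]
By \eqref{eq:pos} and Corollary~\ref{cor:exist}, $\chi$ is positive on every nonzero rational vector. Being rational, it is positive definite.
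\end{proof}

\begin{corollary}\label{cor:teich}
Let $S$ be a closed oriented surface of genus $g$ with $p\ge2$ punctures, where $g+p\ge3$, and let $m\ge2$. Let $Q$ be a Fock--Goncharov quiver of $(\mathrm{PGL}_m,S)$, and let $W$ be any non-degenerate potential. Then
\[
\Cpx(\C(Q,W))\simeq\sphere^{p(m-1)-1}.
\]
\end{corollary}

\begin{proof}
Goncharov and Shen \cite{GS} proved that the Donaldson--Thomas transformation of this moduli space is a cluster transformation. For closed $S$ they identify it with the product of two commuting involutions: the outer involution of $\mathrm{PGL}_m$, and the longest element of the Weyl group acting at all punctures.

So $Q$ has a green-to-red sequence, and $(Q,W)$ is Jacobi-finite. This sequence, followed by its permutation, sends each $T_i$ to $T_i[1]$, up to the convention for the direction of the shift. Its square is the identity cluster transformation, so its $G$-matrix is the identity. By Lemma~\ref{lem:DK}, $T_i[2]\cong T_i$.

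The Casimirs of the moduli space are given by the eigenvalues of the monodromies around the punctures \cite{FG}. So $B$ has corank $p(m-1)$. Now apply \eqref{eq:corank} and Theorem~\ref{thm:sphere}.
\end{proof}

\subsection{Symmetric quivers}\

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take $\sigma=\varnothing$ and $\U=\{T\}$. Since $c=n$, the map $\pi$ is bijective, so every point of $\RR^n$ is minimal. By Lemma~\ref{lem:LP} and Theorem~\ref{thm:rigid}, finitely many cones $\ind(\cone(\rho))$ cover $\RR^n$. As $\ind$ is injective on $\St(\varnothing)$, the complex is finite and $\ind$ is a homeomorphism onto $\RR^n$. This proves the first assertion.

A symmetric quiver has $B=0$, so $c=n$ by \eqref{eq:corank}. Clusters correspond bijectively to basic support $\tau$-tilting $\Lambda$-modules \cite[Thm.~4.1]{AIR}. This gives the second assertion.
\end{proof}

\subsection{Reachability}\

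\begin{proof}[Proof of Theorem~\ref{thm:conn}]
(1) Since $n\ge2$, adjacent clusters share a vertex. As $T[1]$ is reachable, $T$ and $T[1]$ lie in the same component of $\Cpx(\C)$. If $\det B=0$, then $c\ge1$, and Corollary~\ref{cor:comp} shows that $\Cpx(\C)$ is connected.

(2) We argue by induction on $n$. For $n\le2$ the quiver is acyclic, so $\CEG(\C)$ is connected \cite{BMRRT}. Let $n\ge3$, and suppose that $\CEG(\C)$ is disconnected.

Suppose first that, for some reachable vertex $x$, the graph of clusters containing $x$ is disconnected. By Section~\ref{sec:QP}, this is the exchange graph of a non-degenerate quiver with potential on $n-1$ vertices. That quiver is a full subquiver of an iterated mutation of $Q$ and has a green-to-red sequence. The induction hypothesis applies to it and gives the claim.

Otherwise, every cluster containing a reachable vertex is reachable. By Lemma~\ref{lem:DK}, every neighbour of a reachable vertex in $\Cpx(\C)$ is then reachable. If $\Cpx(\C)$ were connected, all vertices and hence all clusters would be reachable. So $\Cpx(\C)$ is disconnected, and $\det B\ne0$ by (1). As $B$ is skew-symmetric, $n$ is even, so $n\ge4$. Thus $Q$ itself is the required quiver.

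(3) Mutation preserves the rank of $B$, and passing to a full subquiver cannot increase it. So the subquiver in (2) does not exist when $\rank B\le2$.
\end{proof}

\begin{remark}
The weight is what keeps a minimizer away from $0$. If $K_0(\C)$ is finite, then $0$ is always a minimizer and the argument gives no contraction. By Theorem~\ref{thm:conn}(2), this is the only case that remains for the reachability problem in the presence of a green-to-red sequence.
\end{remark}

\appendix

\section{\texorpdfstring{$A_3$}{A3}-Example}\label{app:A3}

Label the vertices of a hexagon by $\ZZ/6$. The indecomposable objects of the cluster category of type $A_3$ are the nine diagonals $ij$. Here $c=1$, and we may take
\[
\wt(ij)=\tfrac12\bigl((-1)^i+(-1)^j\bigr).
\]
The vertices of the complex are distributed as follows.
\begin{center}
\begin{tabular}{c|ccc}
weight & $1$ & $0$ & $-1$\\
\hline
diagonals & $02,\ 24,\ 04$ & $03,\ 14,\ 25$ & $13,\ 35,\ 15$
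\end{tabular}
\end{center}
The diagonals of weight $1$ form a cluster, and so do those of weight $-1$. The open sets $\{\wt>0\}$ and $\{\wt<0\}$ retract onto these two triangles, as Proposition~\ref{prop:contr} predicts.

The set $\Cpx^0$ is the hexagon with consecutive vertices
\[
03,\quad\tfrac12(02+35),\quad25,\quad\tfrac12(24+15),\quad14,\quad\tfrac12(04+13).
\]
Theorem~\ref{thm:join} therefore reads $\Cpx\simeq\sphere^0*\sphere^1=\sphere^2$.

\end{document}
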